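\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the sharp large deviation expansion\\ under Bernstein's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Grama and Liu (2015) proved that, for a sum of independent random variables under Bernstein's condition, the ratio of the tail probability to the Chernoff bound equals the normalized Mills ratio up to an explicit error. We give a short self-contained proof, with a smaller error and a wider range. The Berry--Esseen theorem is not used. Instead, a convexity inequality shows that a one-sided Laplace transform nearly solves the differential equation of the Mills ratio. The other upper and lower bounds in the main results of their paper follow from the same estimate.
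\end{abstract}

\section{Introduction}

Consider independent real random variables $\xi_1,\dots,\xi_n$ with mean zero, and put
\[
S_n=\sum_{i=1}^n\xi_i,\qquad \sigma_i^2=\E[\xi_i^2],\qquad \sigma^2=\sum_{i=1}^n\sigma_i^2>0 .
\]
They satisfy Bernstein's condition with constant $\varepsilon>0$ if
\begin{equation}\label{bern}
|\E[\xi_i^k]|\le \tfrac12\,k!\,\varepsilon^{k-2}\sigma_i^2\qquad\text{for all } k\ge3 \text{ and } 1\le i\le n .
\end{equation}
Under this condition, the classical inequality of Bernstein \cite{B46} and Bennett \cite{Be62} reads, for $x\ge0$,
\[
\PP(S_n>x\sigma)\le\inf_{\lambda\ge0}\E[e^{\lambda(S_n-x\sigma)}]\le B\Big(x,\frac\varepsilon\sigma\Big):=e^{-\widehat x^2/2},
\qquad \widehat x=\frac{2x}{1+\sqrt{1+2x\varepsilon/\sigma}} .
\]
For a normal sum, the first of these inequalities loses exactly the factor
\[
M(x)=\big(1-\Phi(x)\big)e^{x^2/2},
\]
where $\Phi$ is the standard normal distribution function. The expansions of Cram\'er \cite{Cr38} and of Bahadur and Rao \cite{BR60} recover such a factor asymptotically. Talagrand \cite{Ta95} restored it in a non-asymptotic upper bound for bounded summands; see Bentkus \cite{Be04} and Pinelis \cite{P14} for related inequalities, and Sakhanenko \cite{S91} for a two-sided estimate.

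Fan, Grama and Liu \cite{FGL15} obtained the following equality under (\ref{bern}): for $0\le x<\frac1{12}\frac\sigma\varepsilon$,
\begin{equation}\label{fgl}
\PP(S_n>x\sigma)=\inf_{\lambda\ge0}\E[e^{\lambda(S_n-x\sigma)}]\,\Big(M(x)+27.99\,\theta\,R(4x\varepsilon/\sigma)\,\frac\varepsilon\sigma\Big),
\end{equation}
where $|\theta|\le1$ and
\[
R(s)=\frac{(1-s+6s^2)^3}{(1-3s)^{3/2}(1-s)^7}\quad\text{for } 0\le s<\tfrac13,\qquad R(s)=\infty\quad\text{for } s\ge\tfrac13 .
\]
They also proved three upper bounds and a lower bound that do not depend on the law of the summands beyond (\ref{bern}). Their proofs apply the Berry--Esseen theorem, with Shevtsova's constant $0.56$ \cite{Sh10}, under the conjugate measure.

Our aim is to prove (\ref{fgl}) by an argument that is short and needs no normal approximation theorem. The four other bounds come with it, and every explicit constant is improved.

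We keep Cram\'er's change of measure. It writes the missing factor as a value of $G(a)=\E[e^{-aY}\ind_{\{Y>0\}}]$, where $Y$ is the standardized sum under the new measure. For normal $Y$ we have $G=M$, and $aM(a)-M'(a)=1/\sqrt{2\pi}$. We show that in general $aG(a)-G'(a)$ is nearly constant, and integrate. The value of the constant is then forced by the trivial identity $\E[e^{-0\cdot|Y|}]=1$. The only probabilistic input is an inequality obtained by resampling one summand, a device due to Stein \cite{St86} that we use in the manner of Shao and Zhang \cite{SZ19}.

Section \ref{main} states the results, and Section \ref{comp} relates them and their proofs to earlier work. The whole proof of the expansion is in Sections \ref{aux} and \ref{pf1}. The remaining bounds are deduced in Sections \ref{pf2} and \ref{pf3}.

\section{Main results}\label{main}

Condition (\ref{bern}) is in force from now on. For $x\ge0$ we abbreviate
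\[
r=\frac\varepsilon\sigma,\qquad t=x\,\frac\varepsilon\sigma .
\]
We also write $a\wedge b=\min\{a,b\}$ and $a^\pm=\max\{\pm a,0\}$. The main theorem is the following form of (\ref{fgl}).

\begin{theorem}\label{th1}
If $0\le t<\frac17$, then, for some $\theta$ with $|\theta|\le1$,
\[
\PP(S_n>x\sigma)=\inf_{\lambda\ge0}\E[e^{\lambda(S_n-x\sigma)}]\,\Big(M(x)+\frac{19\,\theta\,r}{(1-7t)^{5/4}}\Big).
\]
\end{theorem}

The next theorem has no restriction on $x$. As in \cite{FGL15}, let $\psi(s)=s-\log(1+s)\ge0$ and
\[
B_n(x,r)=B(x,r)\exp\Big\{-n\,\psi\Big(\frac{\widehat x^2}{2n\sqrt{1+2t}}\Big)\Big\}.
\]

\begin{theorem}\label{th2}
For every $x\ge0$, we have $\inf_{\lambda\ge0}\E[e^{\lambda(S_n-x\sigma)}]\le B_n(x,r)\le B(x,r)$ and
\[
\PP(S_n>x\sigma)\le B_n(x,r)\,\Big[\big(M(x)+19(1+2t)^{17/4}r\big)\wedge1\Big].
\]
\end{theorem}

Two bounds of Gaussian shape follow from it.

\begin{corollary}\label{co}
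For every $x\ge0$,
\begin{equation}\label{co1}
\PP(S_n>x\sigma)\le\big(1-\Phi(\widehat x)\big)\big[1+48(1+2t)^{17/4}(1+\widehat x)\,r\big].
\end{equation}
For each $\delta\in(0,1]$ there is a constant $C_\delta$, depending on $\delta$ alone, such that for every $x\ge0$,
\begin{equation}\label{co2}
\PP(S_n>x\sigma)\le\big(1-\Phi(\widetilde x)\big)\big[1+C_\delta(1+\widetilde x)\,r\big],
\qquad \widetilde x=\frac{2x}{1+\sqrt{1+2(1+\delta)t}} .
\end{equation}
\end{corollary}

The last result is a lower bound of the same shape.

\begin{theorem}\label{th3}
Let $0\le t\le\frac1{9.6}$, and put $\ell=\ell(t)=\frac{2t}{1+\sqrt{1-9.6t}}$ and $\check x=\frac{\ell}{r(1-\ell)^3}$. Then
\[
\PP(S_n>x\sigma)\ge\big(1-\Phi(\check x)\big)\big[1-48(1-\ell)^{-17/2}(1+\check x)\,r\big].
\]
\end{theorem}

\section{Some comparisons}\label{comp}

\subsection{Comparison with the results of Fan, Grama and Liu}

For $0\le s<\frac13$, the inequalities $1-3s\le(1-s)^3$ and $(1+2s)(1-s)^2\le1$ give
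\begin{equation}\label{R}
R(s)\ge(1-s)^{-4}(1-3s)^{-3/2}\ge(1-s)^{-17/2}\ge(1+2s)^{17/4}.
\end{equation}
In particular $R(4t)\ge(1-12t)^{-3/2}\ge(1-7t)^{-5/4}$ for $t<\frac1{12}$, so Theorem \ref{th1} implies (\ref{fgl}). On that range our coefficient of $\theta r$ stays below $57$, whereas the coefficient in (\ref{fgl}) is unbounded.

The other four statements of \cite[Section 2]{FGL15} are covered as follows, again by (\ref{R}).
\begin{itemize}
\item Theorem \ref{th2} appears there with $27.99R(t)$ in place of $19(1+2t)^{17/4}$.
\item Inequality (\ref{co1}) appears for $t\le\alpha<\frac13$, with $70.17R(\alpha)$ in place of $48(1+2t)^{17/4}$.
\item Inequality (\ref{co2}) appears in the same form.
\item Theorem \ref{th3} appears for $t\le\alpha\le\frac1{9.6}$, with $67.38R(\ell(\alpha))$ in place of $48(1-\ell)^{-17/2}$.
\end{itemize}
Their asymptotic versions follow on letting $r$ and $t$ tend to $0$. Theorems \ref{th1} and \ref{th2} together also give their non-uniform estimate, in the form
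\[
\Big|\PP(S_n>x\sigma)-M(x)\inf_{\lambda\ge0}\E[e^{\lambda(S_n-x\sigma)}]\Big|\le57\,r\,B(x,r),\qquad 0\le t\le\tfrac1{12}.
\]

\subsection{Comparison with earlier proofs}

The proof of (\ref{fgl}) in \cite{FGL15} estimates the conjugate mean, variance and third absolute moments separately. It then invokes the Berry--Esseen theorem and combines the estimates through inequalities between algebraic functions. The companion paper \cite{FGL12} follows the same plan for summands bounded from above. The Berry--Esseen step carries much of the difficulty; see Vershynin \cite{V26} for two recent expositions of its proof, both with an unspecified constant.

Here that step is replaced by Lemmas \ref{le1} and \ref{le2}, which involve no smoothing, characteristic functions or induction. One pair of bounds on the conjugate variance then controls the mean, the saddle point and the argument of $M$. The numerical work for Theorem \ref{th1} reduces to $\frac32\sqrt{96}+9/\sqrt{2\pi}<19$. Odd absolute moments never occur. This is convenient, since the third-moment estimate in \cite{FGL15} applies (\ref{bern}) to $\E|\xi_i|^k$, which for odd $k$ is more than the condition states.

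Several ingredients are borrowed. Lemma \ref{le1} is a version, for independent sums, of the argument by which Shao and Zhang \cite{SZ19} combine monotonicity with exchangeability. The sums $V^\pm$ in its proof are the one-sided Efron--Stein quantities of \cite{BLM03}, before conditioning. Deriving a differential equation for a transform is Tikhomirov's idea \cite{Ti80}. He applied it to the characteristic function, from which one must still return to probabilities; our transform is itself the quantity to be estimated. We have not seen the argument of Lemma \ref{le2} elsewhere. Stein's method has been applied to Cram\'er-type deviations in \cite{CFS13}, and together with a change of measure in \cite{LLL26}. Those papers treat dependent variables and rely on the solution of Stein's equation, which we do not need. Finally, the upper bound for the variance in Lemma \ref{le3}, the use of $|M'|$ in Section \ref{pf1}, and the choices of parameters in Sections \ref{pf2} and \ref{pf3} follow \cite{FGL15}.

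\section{Auxiliary results}\label{aux}

For $y\ge0$ we have $\sqrt{2\pi}M(y)=\int_0^\infty e^{-yu-u^2/2}\,du$. Hence $M$ decreases from $M(0)=\frac12$, and $|M'(y)|\le1/(\sqrt{2\pi}\,y^2)$. Consequently
\begin{equation}\label{lip}
|M(y)-M(z)|\le\frac1{\sqrt{2\pi}}\Big|\frac1y-\frac1z\Big|,\qquad y,z>0 .
\end{equation}

In the first two lemmas, $X_1,\dots,X_n$ are arbitrary independent random variables with finite fourth moments, whose variances add up to $1$. Set
\[
Y=\sum_{i=1}^n(X_i-\E[X_i]),\qquad \kappa=\Big(8\sum_{i=1}^n\E[X_i^4]\Big)^{1/2}.
\]

\begin{lemma}\label{le1}
Let $g$ be the difference of two nondecreasing functions from $\mathbf R$ to $[0,1]$, and let $f(y)=\int_0^yg(u)\,du$. Then
\[
\big|\E[Yf(Y)]-\E[g(Y)]\big|\le\kappa .
\]
\end{lemma}

\begin{proof}
By linearity, it is enough to obtain the bound $\kappa/2$ when $g:\mathbf R\to[0,1]$ is nondecreasing. Let $(X_i')$ be an independent copy of $(X_i)$, and put $D_i=X_i-X_i'$ and $Y_i=Y-D_i$. Swapping $X_i$ with $X_i'$ preserves the joint law, exchanges $Y$ with $Y_i$, and exchanges $D_i^+$ with $D_i^-$. Therefore
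\[
\E[(X_i-\E[X_i])f(Y)]=\E[D_if(Y)]=\E\big[D_i^+(f(Y)-f(Y_i))\big]=-\E\big[D_i^-(f(Y)-f(Y_i))\big].
\]
Since $g$ is nondecreasing, $f(Y)-f(Y_i)\le g(Y)D_i$. Insert this in the last two expressions and sum over $i$:
\[
\E[V^-g(Y)]\le\E[Yf(Y)]\le\E[V^+g(Y)],\qquad\text{where } V^\pm=\sum_{i=1}^n(D_i^\pm)^2 .
\]
The $D_i$ are independent and symmetric, so $\E[V^\pm]=1$ and $\operatorname{Var}(V^\pm)\le\frac12\sum_i\E[D_i^4]\le\kappa^2$. Thus
\[
\big|\E[V^\pm g(Y)]-\E[g(Y)]\big|=\big|\E[(V^\pm-1)(g(Y)-\tfrac12)]\big|\le\kappa/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{le2}
For $a,c\ge0$, let $G_c(a)=\E[e^{-a(Y-c)}\ind_{\{Y>c\}}]$. Then
\[
G_c(a)\le M(a)+\tfrac32\kappa\qquad\text{and}\qquad G_0(a)\ge M(a)-\tfrac32\kappa .
\]
\end{lemma}

\begin{proof}
Put $p=\E[Y^+]=\frac12\E|Y|$. Take $g(y)=e^{-a(y-c)}\ind_{\{y>c\}}$. This function rises and then falls within $[0,1]$, so Lemma \ref{le1} applies to it. We have $af(y)=\ind_{\{y>c\}}-g(y)$, and hence
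\[
-G_c'(a)=\E[(Y-c)g(Y)]=\E[Y\ind_{\{Y>c\}}]-cG_c(a)-a\E[Yf(Y)]\le p-a\E[Yf(Y)],
\]
with equality if $c=0$. As $\E[g(Y)]=G_c(a)$, Lemma \ref{le1} gives
\[
aG_c(a)-G_c'(a)\le p+\kappa a,\qquad aG_0(a)-G_0'(a)\ge p-\kappa a .
\]
Any $C^1$ function $G$ on $[0,\infty)$ with $G$ and $G'$ bounded satisfies
\begin{equation}\label{ode}
G(a)=e^{a^2/2}\int_a^\infty\big(uG(u)-G'(u)\big)e^{-u^2/2}\,du .
\end{equation}
It follows that
\begin{equation}\label{almost}
G_c(a)\le\sqrt{2\pi}\,p\,M(a)+\kappa,\qquad G_0(a)\ge\sqrt{2\pi}\,p\,M(a)-\kappa .
\end{equation}

To find $p$, repeat the computation with $g(y)=e^{-a|y|}$ and $H(a)=\E[e^{-a|Y|}]$. Now $ayf(y)=|y|(1-g(y))$, so $-H'(a)=2p-a\E[Yf(Y)]$. Lemma \ref{le1} yields $|aH(a)-H'(a)-2p|\le\kappa a$. Since $H(0)=1$, formula (\ref{ode}) at $a=0$ gives $|1-\sqrt{2\pi}\,p|\le\kappa$. Substitute this in (\ref{almost}) and use $M\le\frac12$.
\end{proof}

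We return to the $\xi_i$. Dividing them by $\varepsilon$ changes none of the statements in Section \ref{main}, so \emph{we assume from here on that $\varepsilon=1$}. Then $r=1/\sigma$ and $x\sigma=t\sigma^2$. For $0\le\lambda<1$, write
\[
q=1-\lambda,\qquad m_i(\lambda)=\E[e^{\lambda\xi_i}],\qquad \Psi(\lambda)=\sum_{i=1}^n\log m_i(\lambda),
\]
and define the conjugate measure by $d\PP_\lambda=e^{\lambda S_n-\Psi(\lambda)}d\PP$, with expectation $\E_\lambda$. Under $\PP_\lambda$ the $\xi_i$ are independent, and $S_n$ has mean $\Psi'(\lambda)$ and variance $\Psi''(\lambda)$.

\begin{lemma}\label{le3}
For $0\le\lambda<1$,
\[
\sum_{i=1}^n\E_\lambda[\xi_i^4]\le12\,q^{-5}\sigma^2\qquad\text{and}\qquad
q^6\le\frac{q^3}{1+6\lambda^2/q}\le\frac{\Psi''(\lambda)}{\sigma^2}\le q^{-3}.
\]
\end{lemma}

\begin{proof}
By (\ref{bern}) for even $k$, $\E[\cosh(\lambda\xi_i)]$ is finite, so $m_i$ is the sum of its Taylor series on $(-1,1)$. By (\ref{bern}) again, this series is dominated term by term by $1+\frac12\sigma_i^2\sum_{k\ge2}\lambda^k$. Together with Jensen's inequality, this gives
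\begin{equation}\label{mgf}
1\le m_i(\lambda)\le1+\frac{\sigma_i^2\lambda^2}{2q},\qquad m_i''(\pm\lambda)\le\sigma_i^2q^{-3},\qquad m_i^{(4)}(\lambda)\le12\,\sigma_i^2q^{-5}.
\end{equation}
Both upper bounds of the lemma follow, because $\E_\lambda[\xi_i^k]=m_i^{(k)}(\lambda)/m_i(\lambda)$.

Let $b_i$ and $v_i$ be the mean and variance of $\xi_i$ under $\PP_\lambda$. By the Cauchy--Schwarz inequality,
\[
\sigma_i^4=\big(\E[\xi_i(\xi_i-b_i)]\big)^2\le\E[\xi_i^2e^{-\lambda\xi_i}]\;\E[(\xi_i-b_i)^2e^{\lambda\xi_i}]\le\sigma_i^2q^{-3}\,m_i(\lambda)\,v_i .
\]
Also $\sigma_i^4\le\E[\xi_i^4]\le12\sigma_i^2$, so $m_i(\lambda)\le1+6\lambda^2/q$. Hence $v_i\ge\sigma_i^2q^3/(1+6\lambda^2/q)$, which we sum over $i$. Finally, $\lambda q\le\frac14$ gives $q^3(1+6\lambda^2/q)\le q^3+3\lambda q=1-\lambda^3\le1$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{pf1}

All the results come from one estimate for the ratio
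\[
J(\lambda,x)=\frac{\PP(S_n>x\sigma)}{\E[e^{\lambda(S_n-x\sigma)}]}=\E_\lambda\big[e^{-\lambda(S_n-x\sigma)}\ind_{\{S_n>x\sigma\}}\big]\in[0,1].
\]
Note that Lemma \ref{le3} and $\Psi'(0)=0$ give
\begin{equation}\label{mean}
\lambda q^6\sigma^2\le\Psi'(\lambda)\le\lambda q^{-3}\sigma^2 .
\end{equation}

\begin{proposition}\label{key}
Let $0\le\lambda<1$. If $\Psi'(\lambda)\le x\sigma\le\lambda q^{-3}\sigma^2$, then
\[
J(\lambda,x)-M(x)\le19\,q^{-17/2}\,r .
\]
If $x\sigma=\Psi'(\lambda)$, the same bound holds for $|J(\lambda,x)-M(x)|$.
\end{proposition}

\begin{proof}
Let $\overline\sigma=\sqrt{\Psi''(\lambda)}$, and apply Lemma \ref{le2} under $\PP_\lambda$ with
\[
X_i=\xi_i/\overline\sigma,\qquad a=\lambda\overline\sigma,\qquad c=\big(x\sigma-\Psi'(\lambda)\big)/\overline\sigma\ge0 .
\]
Then $J(\lambda,x)=G_c(a)$, and Lemma \ref{le3} gives $\kappa\le\sqrt{96}\,q^{-17/2}r$.

It remains to replace $M(a)$ by $M(x)$. By Lemma \ref{le3} and (\ref{mean}), both $a$ and $x$ lie in the interval $[\lambda\sigma q^6,\lambda\sigma q^{-3}]$. If $\lambda=0$, they coincide. Otherwise (\ref{lip}) and $1-q^9\le9\lambda$ give
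\[
|M(a)-M(x)|\le\frac{q^{-6}-q^3}{\sqrt{2\pi}\,\lambda\sigma}\le\frac9{\sqrt{2\pi}}\,q^{-6}r .
\]
Both claims follow, since $\frac32\sqrt{96}+9/\sqrt{2\pi}<14.7+3.6<19$.
\end{proof}

Now let $t<\frac17$. Integrating the lower bound of Lemma \ref{le3} gives $\Psi'(\lambda)\ge\sigma^2(1-q^7)/7$. So the equation $\Psi'(\lambda)=x\sigma=t\sigma^2$ has a root $\lambda\in[0,1)$, and this root satisfies $q^7\ge1-7t$. By convexity, it minimizes $\E[e^{\lambda(S_n-x\sigma)}]$ over $[0,\infty)$. Theorem \ref{th1} now follows from Proposition \ref{key}, because $q^{-17/2}\le(1-7t)^{-17/14}\le(1-7t)^{-5/4}$. \qed

\section{Proofs of Theorem \ref{th2} and Corollary \ref{co}}\label{pf2}

\subsection{Proof of Theorem \ref{th2}}

Choose $\lambda$ so that $q=(1+2t)^{-1/2}$. Then
\[
x\sigma=\tfrac12(q^{-2}-1)\sigma^2=\sigma^2\int_0^\lambda(1-u)^{-3}du ,
\]
which lies between $\Psi'(\lambda)$ and $\lambda q^{-3}\sigma^2$ by Lemma \ref{le3}. Proposition \ref{key} therefore gives
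\[
J(\lambda,x)\le\big(M(x)+19(1+2t)^{17/4}r\big)\wedge1 .
\]
For this $\lambda$ we have $\widehat x=\lambda\sigma/q$. Put $w=\lambda^2\sigma^2/(2q)=\widehat x^2/(2\sqrt{1+2t})$, so that $\lambda x\sigma=\widehat x^2/2+w$. By (\ref{mgf}) and the concavity of the logarithm, $\Psi(\lambda)\le n\log(1+w/n)=w-n\psi(w/n)$. Hence $\E[e^{\lambda(S_n-x\sigma)}]\le B_n(x,r)$, and both assertions follow. \qed

\subsection{Proof of Corollary \ref{co}}

We use the standard inequality
\begin{equation}\label{mills}
e^{-y^2/2}\le\sqrt{2\pi}\,(1+y)\big(1-\Phi(y)\big),\qquad y\ge0 .
\end{equation}
It holds because, for $U$ exponential with mean $1/(1+y)$, Jensen's inequality gives $\sqrt{2\pi}(1+y)M(y)=\E[e^{U-U^2/2}]\ge1$.

Since $\widehat x\le x$ and $M$ is decreasing, Theorem \ref{th2} yields
\begin{equation}\label{add}
\PP(S_n>x\sigma)\le1-\Phi(y)+19(1+2t)^{17/4}\,r\,e^{-y^2/2}
\end{equation}
for $y=\widehat x$, and hence for all $0\le y\le\widehat x$. By (\ref{mills}) and $19\sqrt{2\pi}<48$, the choice $y=\widehat x$ proves (\ref{co1}), and the choice $y=\widetilde x$ proves (\ref{co2}) for $t\le1$.

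Let $t>1$. The ratio $\widehat x/\widetilde x$ is a continuous function of $t\in[1,\infty)$ that exceeds $1$ and tends to $\sqrt{1+\delta}$. So $\widehat x^2\ge(1+2\gamma)\widetilde x^2$ for some $\gamma>0$ depending only on $\delta$. Moreover $\widetilde x\,r\ge\frac12(\sqrt{1+4t}-1)>\frac12$. Using $e^{-s^2}\le1/(2s)$ for $s>0$, we get
\[
\PP(S_n>x\sigma)\le e^{-\widehat x^2/2}\le e^{-\gamma\widetilde x^2}e^{-\widetilde x^2/2}\le\gamma^{-1/2}\,r\,e^{-\widetilde x^2/2},
\]
and (\ref{co2}) follows from (\ref{mills}). \qed

\section{Proof of Theorem \ref{th3}}\label{pf3}

For $0\le u\le0.3$, Lemma \ref{le3} gives
\[
\Psi''(u)/\sigma^2\ge(1-u)^3-6u^2\ge1-4.8u .
\]
Since $\ell\le1/4.8<0.3$, it follows that $\Psi'(\ell)\ge\ell(1-2.4\ell)\sigma^2=t\sigma^2$. So the root $\lambda$ of $\Psi'(\lambda)=x\sigma$ satisfies $\lambda\le\ell$. By (\ref{mean}) and Lemma \ref{le3},
\[
x\le\lambda\sigma q^{-3}\le\check x,\qquad
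\lambda x\sigma-\Psi(\lambda)=\int_0^\lambda u\Psi''(u)\,du\le\frac{\lambda^2\sigma^2}{2q^3}\le\frac{\check x^2}2 .
\]
Proposition \ref{key} and $M(x)\ge M(\check x)$ now give
\[
\PP(S_n>x\sigma)\ge e^{-\check x^2/2}J(\lambda,x)\ge1-\Phi(\check x)-19(1-\ell)^{-17/2}\,r\,e^{-\check x^2/2},
\]
and the theorem follows from (\ref{mills}). \qed

\begin{thebibliography}{99}

\bibitem{BR60} Bahadur R R, Rao R R. On deviations of the sample mean. Ann Math Statist, 1960, 31: 1015--1027

\bibitem{Be62} Bennett G. Probability inequalities for the sum of independent random variables. J Amer Statist Assoc, 1962, 57: 33--45

\bibitem{Be04} Bentkus V. On Hoeffding's inequalities. Ann Probab, 2004, 32: 1650--1673

\bibitem{B46} Bernstein S N. The Theory of Probabilities. Moscow, Leningrad, 1946

\bibitem{BLM03} Boucheron S, Lugosi G, Massart P. Concentration inequalities using the entropy method. Ann Probab, 2003, 31: 1583--1614

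\bibitem{CFS13} Chen L H Y, Fang X, Shao Q M. From Stein identities to moderate deviations. Ann Probab, 2013, 41: 262--293

\bibitem{Cr38} Cram\'er H. Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es. Actualit\'es Sci Indust, 1938, 736: 5--23

\bibitem{FGL12} Fan X, Grama I, Liu Q. Sharp large deviation probabilities for sums of independent bounded random variables. arXiv:1206.2501, 2012

\bibitem{FGL15} Fan X, Grama I, Liu Q. Sharp large deviation results for sums of independent random variables. Sci China Math, 2015, 58; arXiv:1206.2592

\bibitem{LLL26} Liu H L, Liu S H, Lu D. Refined Cram\'er-type moderate deviations by Stein's method under dependence. arXiv:2610.29078, 2026

\bibitem{P14} Pinelis I. On the Bennett--Hoeffding inequality. Ann Inst H Poincar\'e Probab Statist, 2014, 50: 15--27

\bibitem{S91} Sakhanenko A I. Berry--Esseen type bounds for large deviation probabilities. Siberian Math J, 1991, 32: 647--656

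\bibitem{SZ19} Shao Q M, Zhang Z S. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. Ann Probab, 2019, 47: 61--108; arXiv:1710.01554

\bibitem{Sh10} Shevtsova I G. An improvement of convergence rate estimates in the Lyapunov theorem. Doklady Math, 2010, 82: 862--864

\bibitem{St86} Stein C. Approximate Computation of Expectations. Institute of Mathematical Statistics, Hayward, 1986

\bibitem{Ta95} Talagrand M. The missing factor in Hoeffding's inequalities. Ann Inst H Poincar\'e Probab Statist, 1995, 31: 689--702

\bibitem{Ti80} Tikhomirov A N. On the convergence rate in the central limit theorem for weakly dependent random variables. Theory Probab Appl, 1980, 25: 790--809

\bibitem{V26} Vershynin R. Two friendly proofs of the Berry--Esseen theorem. arXiv:2602.06234, 2026

\end{thebibliography}

\end{document}
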